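\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\PL}{\operatorname{PL}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Explicit bounds for Heilbronn's triangle problem in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any $n$ points in the unit cube span a triangle of area $O(n^{-2/3-1/753})$. We deduce this from a bound for point-line pairs: if $p_i\in\ell_i\cap[0,1]^3$ for $i=1,\dots,n$ and $d(p_i,\ell_j)\ge\delta$ for $i\ne j$, then $n\lesssim\delta^{-3+1/84}$. Maldague, Wang and Zakharov proved such bounds with a saving which they estimate at about $10^{-100}$. Our main tool is a weighted $L^{18/7}$ estimate for the X-ray transform. We also construct configurations of $\delta^{-d+2^{1-d}+o(1)}$ pairs in $[0,1]^d$. Hence the optimal saving in $\R^3$ lies between $1/84$ and $1/4$, and the saving $1/d$ is unattainable for every $d\ge3$.
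\end{abstract}

\maketitle

\section{Introduction}

Heilbronn's triangle problem asks for the largest $\Delta(n)$ such that some $n$ points in the unit square span only triangles of area at least $\Delta(n)$. Roth \cite{Roth} was the first to improve the trivial bound $\Delta(n)\lesssim n^{-1}$ by a power of $n$. His method was refined by Koml\'os--Pintz--Szemer\'edi \cite{KPS81} and by Cohen--Pohoata--Zakharov \cite{CPZ23,CPZ25}, and now gives $\Delta(n)\le n^{-7/6+o(1)}$. The lower bound $n^{-2}\log n$ of \cite{KPS82} was improved to $n^{-2+\eta}$, for a small $\eta>0$, in the recent preprint \cite{OAI}.

Let $\Delta_{3,d}(n)$ be the same quantity for triangles in $[0,1]^d$. Lefmann \cite{Lef} showed that $\Delta_{3,d}(n)\gtrsim(\log n)^{1/(d-1)}n^{-2/(d-1)}$, and pigeonholing gives $\Delta_{3,d}(n)\lesssim n^{-2/d}$. For $d\ge3$, the only improvement of this upper bound that we know of is due to Maldague--Wang--Zakharov \cite{MWZ}. They proved that $\Delta_{3,3}(n)\lesssim n^{-2/3-c}$, and estimate that their argument allows $c$ of about $10^{-100}$. We obtain the following.

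\begin{theorem}\label{thm:triangle}
Every set of $n\ge3$ points in $[0,1]^3$ spans a triangle of area at most $Cn^{-2/3-1/753}$, where $C$ is an absolute constant.
\end{theorem}

As in \cite{CPZ25,MWZ}, we approach the problem through point-line pairs. A \emph{configuration} in $[0,1]^d$ is a finite family $X$ of pairs $(p_i,\ell_i)$, where $p_i\in[0,1]^d$ and $\ell_i$ is a line through $p_i$. We assume $|X|\ge 2$ and put $d(X)=\min_{i\ne j}d(p_i,\ell_j)$. The planar case of the problem is settled by the next theorem, which we will use.

\begin{theorem}[\cite{CPZ25}]\label{thm:CPZ}
If $X$ is a configuration in $[0,1]^2$ with $d(X)\ge\delta>0$, then $|X|\lesssim_\eps\delta^{-3/2-\eps}$ for every $\eps>0$.
\end{theorem}

Our main result is the following bound in space.

\begin{theorem}\label{thm:main}
If $X$ is a configuration in $[0,1]^3$ with $d(X)\ge\delta>0$, then $|X|\lesssim\delta^{-3+1/84}$.
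\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:triangle}]
We use the reduction from \cite{MWZ} and may assume $n\ge 8$. Any $n/2$ of the points include two at distance $O(n^{-1/3})$. So we can greedily choose $\lfloor n/4\rfloor$ disjoint pairs $\{p_i,q_i\}$ with $|p_i-q_i|\lesssim n^{-1/3}$. Let $\ell_i$ be the line through $p_i$ and $q_i$. By Theorem \ref{thm:main} there are $i\ne j$ with $d(p_i,\ell_j)\lesssim n^{-84/251}$. The triangle $p_ip_jq_j$ has area $O(n^{-1/3-84/251})$, and $\frac13+\frac{84}{251}=\frac23+\frac1{753}$.
\end{proof}

Following \cite{MWZ}, write $\PL_d(\gamma)$ for the assertion that $|X|\lesssim_\eps\delta^{-d+\gamma-\eps}$ for all $\eps>0$ and all configurations in $[0,1]^d$ with $d(X)\ge\delta$. Thus Theorem \ref{thm:main} gives $\PL_3(1/84)$. It is natural to ask for the largest admissible $\gamma$, and $\PL_d(1/d)$ is proposed in \cite{MWZ} as a target for analytic methods.

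Logunov--Zakharov \cite{LZ} showed that $\PL_d(1-c)$ fails for some $c>0$. Hunter--Pohoata--Verstra\"ete--Zhang \cite{HPVZ} showed that $\PL_d(\gamma)$ forces $\gamma\lesssim1/\log d$. Pohoata \cite{Poh} proved that Theorem \ref{thm:CPZ} is sharp, which forces $\gamma\le1/2$ in all dimensions. We show that $\gamma$ must be exponentially small in $d$.

\begin{theorem}\label{thm:construction}
Let $d\ge2$ and $\eps>0$. For every sufficiently small $\delta$ there is a configuration $X$ in $[0,1]^d$ with $d(X)\ge\delta$ and $|X|\ge\delta^{-d+2^{1-d}+\eps}$. In particular, $\PL_d(1/d)$ is false for every $d\ge3$.
\end{theorem}

The construction combines the tangents to parabolas used in \cite{HPVZ} with the trace-zero sets of \cite{Poh}. We recall seeing the exponent $2^{1-d}$ announced for the Nikodym problem over finite fields. We have no reference for this, make no use of it, and claim no priority in that setting.

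We conjecture that $\PL_d(2^{1-d})$ holds in every dimension, but we do not prove this for any $d\ge3$. In $\R^3$ our results leave the gap $1/84\le\gamma\le1/4$. For $d\ge4$ it remains open whether $\PL_d(\gamma)$ holds for some $\gamma>0$.

Section \ref{sec:overview} outlines the arguments. In Section \ref{sec:xray} we prove the X-ray estimate, and in Section \ref{sec:highlow} we turn it into a high-low inequality. Section \ref{sec:prep} contains the counting lemmas which are used in Section \ref{sec:main} to prove Theorem \ref{thm:main}. Theorem \ref{thm:construction} is proved in Section \ref{sec:construction}, which is independent of the rest.

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ for a constant $C$, which may depend on any parameters shown as subscripts. We write $A\sim B$ if $A\lesssim B\lesssim A$. Points of $\R^3$ are written as $(t,y)\in\R\times\R^2$, and $t$ is called \emph{time}. We identify $\ell=(a,v)\in\R^2\times\R^2$ with the graph of $\ell(t)=a+tv$, and call $v$ the \emph{slope}. Fourier transforms use the characters $e^{ix\cdot\xi}$.

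\section{Proof overview}\label{sec:overview}

\subsection{The high-low inequality}
Let $B(w)$ be the probability that a random point of the configuration lies within $w$ of a random line, divided by $w^2$. The strategy goes back to Roth; see \cite{GSW} for its Fourier-analytic form. One shows that $B(w)$ is large at a coarse scale and changes little as $w$ decreases. This contradicts the fact that $B(\delta)$ is tiny.

For $\delta^{-3}$ pairs in $\R^3$, Plancherel's theorem gives only $|B(w)-B(w/2)|\lesssim1$. In \cite{MWZ} a small power is gained in two special situations, and repeated rescaling is used to reach them. We prove a single inequality which gains $w^{1/9}$ whenever the lines do not concentrate in planks.

To do so we work in the space of lines. The X-ray transform of a function on $\R^3$ has Fourier support on the cone $\xi_1\xi_4=\xi_2\xi_3$ in $\R^4$. We apply the broad-narrow method of Bourgain--Guth \cite{BG} with lower-dimensional decoupling, as in Du--Zhang \cite{DZ} and Harris \cite{Har}. The weight is carried along by H\"older's inequality, in the spirit of \cite{CIW}. In the narrow case the significant frequencies lie near a hyperplane section of the cone. This section is either a circular cone, where decoupling applies, or a pair of planes. One family of planes produces the plank examples, and our hypothesis controls those.

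\subsection{The initial estimate}
We consider the cubes of side $\rho^j$, where $\rho=\delta^{1/12}$. Inside such a cube we group the lines into tubes of relative width $\rho$. A number $T_j$ measures how sparsely the points of a tube are spread along it.

If $T_j$ is small, then $B(\rho)$ is large, which the high-low inequality forbids. So $T_j$ is bounded from below. But sparseness at later stages also limits the number of lines in a tube at stage $j$, and this strengthens the high-low inequality there. The lower bounds for $T_j$ therefore grow geometrically as $j$ decreases, until their sum is incompatible with the size of $X$.

\section{A weighted X-ray estimate}\label{sec:xray}

For a function $f$ on $\R^3$ let $\cL f(\ell)=\int f(t,\ell(t))\,dt$. An \emph{$r\times b$ plank} is a set of lines of the form $(a_0+D)\times(v_0+D)$, where $D\subset\R^2$ is an $r\times b$ rectangle centered at the origin, with any orientation. For a measure $\nu$ on lines and $R\ge1$, put
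\[
\alpha_\nu(R)=\sup_{\Pi}R^3\nu(\Pi),\qquad
\beta_\nu(R)=\sup_{R^{-1}\le b\le1}\ \sup_{\Pi_b}\,(R/b)^{3/2}\nu(\Pi_b).
\]
Here $\Pi$ runs over $R^{-1}\times R^{-1}$ planks and $\Pi_b$ over $R^{-1}\times b$ planks. In this section and the next, $p=18/7$ and $q=7/4$, so that $p/6+1/q=1$.

\begin{theorem}\label{thm:xray}
Let $R\ge1$ and let $\nu$ be a finite measure supported on $\{|v|_\infty\le1\}$. Suppose that $f\in L^2\cap L^p(\R^3)$ vanishes for $t\notin[0,1)$, and that each $f(t,\cdot)$ has Fourier support in $\{R/2\le|\eta|\le2R\}$. Then for every $\eps>0$,
\[
\int|\cL f|^p\,d\nu\lesssim_\eps R^{-2/7+\eps}\,\alpha_\nu(R)^{3/7}\beta_\nu(R)^{4/7}\,\|f\|_p^p .
\]
\end{theorem}

\subsection{Tools}
We use the multilinear restriction theorem of Bennett--Carbery--Tao and the cone decoupling theorem of Bourgain--Demeter, in the following standard forms.

\begin{theorem}[\cite{BCT}]\label{thm:BCT}
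Let $\Sigma_1,\dots,\Sigma_4\subset\R^4$ be compact pieces of smooth hypersurfaces. Suppose that any four normals, one from each piece, are linearly independent. If $L\ge1$ and $\widehat{G_i}$ is supported in the $L^{-1}$-neighborhood of $\Sigma_i$, then on every cube $U$ of side $2L$,
\[
\Big\|\prod_{i=1}^4|G_i|^{1/4}\Big\|_{L^{8/3}(U)}\lesssim_{\eps,\Sigma_1,\dots,\Sigma_4}L^{-1/2+\eps}\prod_{i=1}^4\|G_i\|_2^{1/4}.
\]
\end{theorem}

\begin{theorem}[\cite{BD}]\label{thm:BD}
Let $C,K\ge1$. Suppose that each $G_\kappa\in L^6(\R^3)$ has Fourier support in
\[
\{\xi:\ C^{-1}\le|\xi|\le C,\ \ |\xi_1^2+\xi_2^2-\xi_3^2|\le CK^{-2},\ \ |\xi/|\xi|-n_\kappa|\le C/K\},
\]
where every ball of radius $1/K$ contains at most $C$ of the unit vectors $n_\kappa$. Then $\|\sum G_\kappa\|_6\lesssim_{C,\eps}K^\eps(\sum\|G_\kappa\|_6^2)^{1/2}$.
\end{theorem}

Fix a Schwartz function $\psi$ on $\R^4$ with $|\psi|\ge1$ on $[-1,1]^4$ and with Fourier support in the unit ball. Let $G$ be bounded with Fourier support in $\{|\xi|\le10\}$. For $r>0$ and $L\ge1$ we have
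\begin{equation}\label{eq:locconst}
\sup_{|x|_\infty\le L}|G(x)|^r\lesssim_{r,L}\int|G(x)|^r(1+|x|)^{-100}\,dx .
\end{equation}
For $r\ge1$ this is Bernstein's inequality for $G_1=G\psi(\cdot/L)$. For $r<1$ it follows from $\|G_1\|_\infty\lesssim\|G_1\|_1\le\|G_1\|_\infty^{1-r}\|G_1\|_r^r$.

We write $G^h=G(\cdot+h)$ for translates, and
\[
[G]_{E,r}(\ell)=\Big(\frac1{|E|}\int_E|G(\ell+h)|^r\,dh\Big)^{1/r}
\]
for local averages over a set $E\subset\R^4$.

\subsection{Cells}
Half-plane multipliers are bounded on $L^p$, and the hypotheses of Theorem \ref{thm:xray} are invariant under the symmetries of the square. So we may assume that the Fourier support of $f(t,\cdot)$ lies in $\{R/4\le\eta_1\le4R,\ 0\le\eta_2/\eta_1<1\}$.

A \emph{cell} of shape $(\tau,\sigma)$ is a product $\theta=I\times J$ of dyadic subintervals $I=[t_0,t_0+\tau)$ and $J=[s_0,s_0+\sigma)$ of $[0,1)$. Let $P_J$ be the sharp Fourier cutoff in $y$ to the sector $\{\eta_1>0,\ \eta_2/\eta_1\in J\}$, and put
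\[
f_\theta=1_I(t)P_Jf,\qquad F_\theta=\cL f_\theta,\qquad R_\theta=R\tau\sigma .
\]
The functions $F_\theta$ are bounded, and they are additive under subdivision of cells. For $\theta_0=[0,1)^2$ we have $F_{\theta_0}=\cL f$.

Let $\widetilde P_J$ have symbol $\chi_1(\eta_1/R)\chi_2((\eta_2/\eta_1-s_0)/\sigma)$. Here $\chi_1$ and $\chi_2$ are fixed smooth bumps, supported in $[1/8,8]$ and $[-1,2]$ and equal to $1$ on $[1/4,4]$ and $[0,1]$. These operators have boundedly overlapping symbols and uniformly integrable kernels. Interpolation between $L^2$ and $L^\infty$ gives $\sum_J\|\widetilde P_Jf\|_p^p\lesssim\|f\|_p^p$. Also $P_Jf=P_J\widetilde P_Jf$, and $P_J$ is a product of two half-plane multipliers. Hence, summing over the cells of any one shape,
\begin{equation}\label{eq:cellsum}
\sum_\theta\|f_\theta\|_p^p\lesssim\|f\|_p^p .
\end{equation}

Each cell defines linear coordinates $x=\Lambda_\theta\ell$ on the space of lines:
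\begin{align*}
x_1&=R\,(1,s_0)\cdot(a+t_0v),&x_2&=R\tau\,(1,s_0)\cdot v,\\
x_3&=R\sigma\,(a_2+t_0v_2),&x_4&=R\tau\sigma\,v_2 .
\end{align*}
If $\eta=R\lambda(1,s_0+\sigma s)$, then $\eta\cdot\ell(t_0+\tau t)=\lambda(x_1+tx_2+sx_3+tsx_4)$. So in these coordinates $F_\theta$ has Fourier support in
\[
\Gamma=\{\lambda(1,t,s,ts):\ 1/4\le\lambda\le4,\ 0\le t,s\le1\}.
\]
For a cell $\kappa\subset\theta$, the function $F_\kappa$ has Fourier support in the closed piece $\Gamma_\kappa\subset\Gamma$ lying over the rescaled copy of $\kappa$. Suppose that this copy has corner $(t_1,s_1)$ and shape $(\tau_1,\sigma_1)$. Then
\[
\Lambda_\kappa\Lambda_\theta^{-1}x=\big(x_1+t_1x_2+s_1x_3+t_1s_1x_4,\ \tau_1(x_2+s_1x_4),\ \sigma_1(x_3+t_1x_4),\ \tau_1\sigma_1x_4\big).
\]

Let $K_1$ and $K\ge K_1^2$ be powers of two, to be chosen in terms of $\eps$. Define
\[
Q_\theta=\Lambda_\theta^{-1}[-K^2,K^2]^4,\qquad U_\theta=\Lambda_\theta^{-1}[-R_\theta,R_\theta]^4 .
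\]
The formula for $\Lambda_\kappa\Lambda_\theta^{-1}$ shows that
\begin{equation}\label{eq:nest}
Q_\theta\subset4Q_\kappa\qquad\text{whenever }\kappa\subset\theta .
\end{equation}
We only use cells with $R_\theta\ge1$. For these, $|v|\le3$ on $U_\theta$ and $|v|\le3K^2$ on $Q_\theta$.

\subsection{Three lemmas}
The first lemma is a local form of the $L^2$ estimate for the X-ray transform.

\begin{lemma}\label{lem:envelope}
Let $\theta$ have shape $(\tau,\sigma)$ and let $\kappa\subset\theta$ be a cell. For all $C\ge1$ and $h\in\R^4$,
\[
\int_{|v|\le C}[F_\kappa^h]_{U_\theta,2}^p\,d\ell\lesssim_C\tau^{p-1}\sigma R_\theta^{-p/2}\|f_\kappa\|_p^p .
\]
\end{lemma}

\begin{proof}
Translating $\cL g$ amounts to shearing $g$, which preserves its norms, its time support and its Fourier support in $y$. So we may take $h=0$. Put $Sg=\cL(1_I\widetilde P_Jg)$, so that $F_\kappa=Sf_\kappa$.

The Fourier transform of $\cL g$ in the variable $a$ is $\widehat g(-\eta\cdot v,\eta)$. Integrating first in $v$, we see that if $\widehat g$ is supported on $|\eta|\gtrsim R$, then
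\begin{equation}\label{eq:L2}
\int_{|v|\le C}|\cL g|^2\,d\ell\lesssim_CR^{-1}\|g\|_2^2 .
\end{equation}
Hence $\int_{|v|\le C}[Sg]_{U_\theta,2}^2\,d\ell\lesssim_CR^{-1}\|g\|_2^2$.

Next we claim that $[Sg]_{U_\theta,2}(\ell)\lesssim\tau R_\theta^{-1/2}\|g\|_\infty$ for all $\ell$. By shearing, assume $\ell=0$. Change variables to
\[
t'=\frac{t-t_0}{\tau},\qquad y'=\Big(\frac{y_1+s_0y_2}{\tau\sigma},\frac{y_2}{\tau}\Big).
\]
Then $U_\theta$ becomes $[-1,1]^4$, and $\cL$ acquires a factor $\tau$. The operator $\widetilde P_J$ becomes convolution with $R_\theta^2k(R_\theta y')$, where $k$ is a fixed Schwartz function with Fourier support away from the origin. The part of $g$ on $|y'|\le10$ is handled by \eqref{eq:L2} with $R_\theta$ in place of $R$. The remaining part contributes $O(\tau R_\theta^{-1}\|g\|_\infty)$ pointwise. This proves the claim.

Now interpolate, regarding $Sg(\ell+\cdot)$ as an element of $L^2(U_\theta)$. We get the required bound with constant $(\tau R_\theta^{-1/2})^{p-2}R^{-1}=\tau^{p-1}\sigma R_\theta^{-p/2}$.
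\end{proof}

Let $W=\nu*|Q_{\theta_0}|^{-1}1_{Q_{\theta_0}}$, and abbreviate $\alpha=\alpha_\nu(R)$ and $\beta=\beta_\nu(R)$.

\begin{lemma}\label{lem:weight}
If $\theta$ has shape $(\tau,\sigma)$, then $[W]_{Q_\theta,q}$ is supported on $|v|\lesssim_K1$, and
\[
[W]_{Q_\theta,q}\lesssim_KR\,\alpha^{3/7}\beta^{4/7}\sigma^{2/7}.
\]
\end{lemma}

\begin{proof}
The support statement is clear, and $\|W\|_\infty\lesssim_KR\alpha$. Let $\theta^\circ=[0,1)\times J$. The set $5Q_{\theta^\circ}$ is covered by $O_K(1)$ planks of size $R^{-1}\times(R\sigma)^{-1}$, and $|Q_{\theta^\circ}|\sim_KR^{-4}\sigma^{-2}$. Using \eqref{eq:nest} twice,
\[
\|[W]_{Q_\theta,1}\|_\infty\lesssim\|[W]_{Q_{\theta^\circ},1}\|_\infty\le\sup_\ell\frac{\nu(\ell+5Q_{\theta^\circ})}{|Q_{\theta^\circ}|}\lesssim_KR\beta\sigma^{1/2}.
\]
Finally, $[W]_{Q_\theta,q}\le\|W\|_\infty^{3/7}[W]_{Q_\theta,1}^{4/7}$.
\end{proof}

Fix a cell $\theta$ of shape $(\tau,\sigma)$. Its \emph{small children} are its subcells of shape $(\tau/K,\sigma/K)$. Its \emph{large children} are its subcells of the shapes $(\tau/K_1,\sigma)$, $(\tau,\sigma/K_1)$ and $(\tau/K_1,\sigma/K_1)$. Four small children $\kappa_1,\dots,\kappa_4$ are \emph{transversal} if any four vectors $\xi_i\in\Gamma_{\kappa_i}$ are linearly independent. The normal to $\Gamma$ at $\xi$ is $(\xi_4,-\xi_3,-\xi_2,\xi_1)$, so Theorem \ref{thm:BCT} applies to transversal pieces.

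\begin{lemma}\label{lem:step}
Let $\eps>0$, and let $K$ be sufficiently large in terms of $K_1$. Write $[G]=[G]_{Q_\theta,6}$ and $h_k=\Lambda_\theta^{-1}(K^2k)$. Then, pointwise,
\begin{align*}
[F_\theta]^p\le{}&K^{4p}\sum_{\kappa_1,\dots,\kappa_4\ \mathrm{transversal}}\ \prod_{i=1}^4[F_{\kappa_i}]^{p/4}
+C_0\sum_{\theta'\ \mathrm{large}}[F_{\theta'}]^p\\
&+C_1K^{\eps+p/2-1}\sum_{\kappa\ \mathrm{small}}\ \sum_{k\in\Z^4}(1+|k|)^{-10}[F_\kappa^{h_k}]^p .
\end{align*}
Here $C_0$ is absolute, and $C_1$ depends only on $K_1$ and $\eps$.
\end{lemma}

\begin{proof}
We work in the coordinates $\Lambda_\theta$, at a fixed point which we take to be the origin. Let $M=\max_\kappa[F_\kappa]$, the maximum being over small children. Call $\kappa$ \emph{significant} if $[F_\kappa]\ge K^{-2}M$. The other small children contribute at most $M$ in total, and $M^p$ is dominated by the last term in the lemma. If four significant children are transversal, then $[F_\theta]\le K^2M\le K^4\prod_i[F_{\kappa_i}]^{1/4}$ and we are done.

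Suppose not. Let $\omega_\kappa=(1,t_\kappa,s_\kappa,t_\kappa s_\kappa)$, where $(t_\kappa,s_\kappa)$ is the lower left corner of the rescaled $\kappa$. We claim that there is a unit vector $e$ with
\begin{equation}\label{eq:narrow}
|e\cdot\omega_\kappa|\le C/K
\end{equation}
for all significant $\kappa$, where $C$ is absolute. This is clear if these $\omega_\kappa$ do not span $\R^4$. Otherwise choose four of them with the largest absolute determinant. They are not transversal, so some unit vector $e$ satisfies \eqref{eq:narrow} for these four. By Cramer's rule, every other significant $\omega_\kappa$ is a combination of them with coefficients in $[-1,1]$. This proves the claim.

Let $H(\xi)=\xi_1\xi_4-\xi_2\xi_3$. This quadratic form has signature $(2,2)$ and vanishes on $\Gamma$.

\emph{Case 1: $|H(e)|\le K_1^{-2}$.} The $2\times2$ matrix with entries $e_i$ is within $O(K_1^{-2})$ of a matrix of rank one. So
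\[
e\cdot(1,t,s,ts)=\lambda(a_1+a_2t)(b_1+b_2s)+O(K_1^{-2})
\]
with $\lambda\sim1$ and unit vectors $a,b$. For every significant $\kappa$, one of the two factors is $O(1/K_1)$ at $(t_\kappa,s_\kappa)$. Each factor is this small only on an interval of length $O(1/K_1)$. Hence all significant children lie in a union of $O(1)$ large children of the first two shapes. By inclusion-exclusion, the sum of the $F_\kappa$ over this union is a signed sum of $O(1)$ functions $F_{\theta'}$ with $\theta'$ large. The lemma follows.

\emph{Case 2: $|H(e)|>K_1^{-2}$.} In this case implied constants may depend on $K_1$. Let $\mathcal S$ be the set of all small children satisfying \eqref{eq:narrow}. Put $e^*=(e_4,-e_3,-e_2,e_1)$, and let
\[
\pi\xi=\xi-\frac{e\cdot\xi}{2H(e)}\,e^*
\]
be the projection onto $e^\perp$ along $e^*$. Expanding, we find
\[
H(\pi\xi)=H(\xi)-\frac{(e\cdot\xi)^2}{4H(e)} .
\]
The hyperplane $e^\perp$ is the $H$-orthogonal complement of $e^*$, and $H(e^*)=H(e)\ne0$. So the restriction of $H$ to $e^\perp$ is nondegenerate and indefinite. By compactness, it becomes $\pm(\xi_1^2+\xi_2^2-\xi_3^2)$ after a linear change of variables of bounded distortion.

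For $\kappa\in\mathcal S$ let $G_\kappa=F_\kappa\psi(\cdot/K^2)$. On the Fourier support of $G_\kappa$ we have $|H(\xi)|\lesssim K^{-2}$ and $|e\cdot\xi|\lesssim K^{-1}$. Therefore
\[
|\pi\xi-\xi|\lesssim K^{-1},\qquad|\pi\xi|\sim1,\qquad|H(\pi\xi)|\lesssim K^{-2}.
\]
The directions of the $\omega_\kappa$ are $\gtrsim K^{-1}$-separated, so the projected supports satisfy the hypotheses of Theorem \ref{thm:BD}. In particular $|\mathcal S|\lesssim K$.

Apply Theorem \ref{thm:BD} on each translate of $(e^*)^\perp$ and integrate over the translates. By Minkowski's and H\"older's inequalities,
\[
\Big\|\sum_{\mathcal S}G_\kappa\Big\|_6^p\lesssim_\eps K^\eps\Big(\sum_{\mathcal S}\|G_\kappa\|_6^2\Big)^{p/2}\lesssim K^{\eps+p/2-1}\sum_{\mathcal S}\|G_\kappa\|_6^p .
\]
Dividing by the appropriate power of the volume of $[-K^2,K^2]^4$ and using the decay of $\psi$, we obtain the last term in the lemma.
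\end{proof}

\subsection{Proof of Theorem \ref{thm:xray}}
Put $Z=R^{-2/7}\alpha^{3/7}\beta^{4/7}$. For a cell $\theta$ of shape $(\tau,\sigma)$, define
\[
N(\theta)=\tau^{1-p/2}\sup_{h\in\R^4}\int[F_\theta^h]_{Q_\theta,6}^p\,[W]_{Q_\theta,q}\,d\ell .
\]
The supremum over $h$ will absorb all sums of translates with summable coefficients. By \eqref{eq:locconst},
\[
\int|\cL f|^p\,d\nu\lesssim_K\sup_h\int|F_{\theta_0}^h|^p\,W\,d\ell\le N(\theta_0).
\]
For the second inequality, average the integrand over translations by $Q_{\theta_0}$ and apply H\"older's inequality to this average. We now estimate $N(\theta)$ recursively.

\emph{Passing to a child.} Let $\theta'\subset\theta$. For any function $G$,
\begin{equation}\label{eq:child}
\int[G]_{Q_\theta,6}^p[W]_{Q_\theta,q}\,d\ell\lesssim\sup_h\int[G^h]_{Q_{\theta'},6}^p[W]_{Q_{\theta'},q}\,d\ell ,
\end{equation}
with an absolute constant. Indeed, average the integrand on the left over translations by $Q_{\theta'}$, and apply H\"older's inequality with exponents $6/p$ and $q$. This produces iterated averages of $|G|^6$ and $W^q$ over $Q_\theta$ and $Q_{\theta'}$. By \eqref{eq:nest}, each is at most the sum of the averages over the $5^4$ translates of $Q_{\theta'}$ which tile $5Q_{\theta'}$.

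\emph{The terminal estimate.} Since $p/2-1=2/7$,
\[
\tau^{1-p/2}\cdot R\sigma^{2/7}\cdot\tau^{p-1}\sigma(R\tau\sigma)^{-p/2}=R^{-2/7}.
\]
So Lemmas \ref{lem:envelope} and \ref{lem:weight} give, for $\kappa\subset\theta$,
\begin{equation}\label{eq:terminal}
\tau^{1-p/2}\,\|[W]_{Q_\theta,q}\|_\infty\ \sup_h\int_{|v|\le C}[F_\kappa^h]_{U_\theta,2}^p\,d\ell\lesssim_{K,C}Z\|f_\kappa\|_p^p .
\end{equation}
If $1\le R_\theta<K^2$, then \eqref{eq:locconst} with $r=2$ and \eqref{eq:terminal} show that $N(\theta)\lesssim_KZ\|f_\theta\|_p^p$.

\emph{The broad term.} Let $R_\theta\ge K^2$ and let $\kappa_1,\dots,\kappa_4$ be transversal. Applying \eqref{eq:locconst} with $r=p/4$ to each factor, we get
\[
\int_{|v|\le C}\prod_i[F_{\kappa_i}^h]_{Q_\theta,6}^{p/4}\,d\ell\lesssim_K\sup_{h_1,\dots,h_4}\int_{|v|\le C}\prod_i|F_{\kappa_i}^{h_i}|^{p/4}\,d\ell .
\]
Average the last integrand over translations by $U_\theta$, at the cost of replacing $C$ by $C+3$. On each translate of $U_\theta$, use $p\le8/3$ and Theorem \ref{thm:BCT} with $L=R_\theta$, after multiplying the four functions by a translate of $\psi(\cdot/R_\theta)$. The theorem bounds the $L^{8/3}$ average of $\prod_i|F_{\kappa_i}^{h_i}|^{1/4}$ by $R^{\eps/p}$ times the geometric mean of four $L^2$ averages with Schwartz tails. Thus the last display is
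\[
\lesssim_{K,\eps}R^\eps\sum_i\sup_h\int_{|v|\le C+3}[F_{\kappa_i}^h]_{U_\theta,2}^p\,d\ell .
\]
By \eqref{eq:terminal}, the contribution of this quadruple to $N(\theta)$ is $O_{K,\eps}(R^\eps Z\sum_i\|f_{\kappa_i}\|_p^p)$.

\emph{The induction.} Let $S(\tau,\sigma)$ be the sum of $N(\theta)$ over the cells of shape $(\tau,\sigma)$. Suppose that $R\tau\sigma\ge K^2$. We combine Lemma \ref{lem:step} with \eqref{eq:child}, the bound for the broad term, and \eqref{eq:cellsum}. Since $\tau^{1-p/2}K^{p/2-1}=(\tau/K)^{1-p/2}$ and $\tau^{1-p/2}\le(\tau/K_1)^{1-p/2}$, we obtain
\begin{align*}
S(\tau,\sigma)\le{}&C_2R^\eps Z\|f\|_p^p+C_4K^\eps S(\tau/K,\sigma/K)\\
&+C_3\big(S(\tau/K_1,\sigma)+S(\tau,\sigma/K_1)+S(\tau/K_1,\sigma/K_1)\big).
\end{align*}
Here $C_3$ is absolute, $C_4$ depends on $K_1$ and $\eps$, and $C_2$ depends on $K$ and $\eps$. If $1\le R\tau\sigma<K^2$, the first term alone bounds $S(\tau,\sigma)$.

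Choose $K_1$ with $3C_3K_1^{-\eps}\le1/4$, and then $K$ with $C_4K^{-\eps}\le1/4$. Induction on $R\tau\sigma$ gives
\[
S(\tau,\sigma)\le2C_2R^\eps(R\tau\sigma)^\eps Z\|f\|_p^p .
\]
The case $\tau=\sigma=1$ proves the theorem. \qed

\section{A high-low estimate in $\R^3$}\label{sec:highlow}

Fix a smooth even function $\varphi\ge0$ on $\R^2$ with integral $1$, supported in $\{|y|<8\}$ and positive on $\{|y|\le6\}$. Put $\varphi_w=w^{-2}\varphi(\cdot/w)$. Let $\mu$ be a probability measure on $[0,1)^3$, and let $\nu$ be a probability measure on the lines with $|v|_\infty\le1$. Define
\[
B(w)=\iint\varphi_w(y-\ell(t))\,d\mu(t,y)\,d\nu(\ell).
\]
Let $m_\mu(R)$ be the supremum of $R^3\mu(Q)$ over cubes $Q$ of side $1/R$, and put
\[
E(R)=\big(R^{-2}\,\alpha_\nu(R)^3\,\beta_\nu(R)^4\,m_\mu(R)^{11}\big)^{1/18}.
\]
Covering coarse cubes and planks by fine ones, and enclosing fine ones in coarse ones, we see that for $R\le R'$,
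\begin{equation}\label{eq:Ecompare}
E(R)\lesssim(R'/R)^{7/18}E(R'),\qquad E(R')\lesssim(R'/R)^3E(R).
\end{equation}
For the first inequality, $\alpha_\nu$, $\beta_\nu$ and $m_\mu$ lose the factors $R'/R$, $(R'/R)^{1/2}$ and $1$. For the second, each loses at most $(R'/R)^3$.

\begin{prop}\label{prop:highlow}
For $0<w_1\le w_0\le1$ and $\eps>0$,
\[
|B(w_0)-B(w_1)|\lesssim_\eps w_0^2+w_1^{-\eps}\sup_{1/w_0\le R\le1/w_1}E(R).
\]
\end{prop}

\begin{proof}
Take a smooth Littlewood--Paley decomposition
\[
\varphi_{w_1}-\varphi_{w_0}=k_0+\sum_{R=1,2,4,\dots}k_R ,
\]
where $\widehat{k_0}$ is supported in $\{|\eta|\le1\}$ and $\widehat{k_R}$ in $\{R/2\le|\eta|\le2R\}$. Since $\widehat\varphi(\eta)=1+O(|\eta|^2)$, we have $|k_0|\lesssim w_0^2$. For every multi-index $\mathbf n$ we also have
\[
|\partial^{\mathbf n}k_R(y)|\lesssim\gamma_R(CR)^{|\mathbf n|}R^2(1+R|y|)^{-10},\qquad\gamma_R=\min\{(w_0R)^2,1,(w_1R)^{-100}\}.
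\]

Fix $R$, and let $I(t')$ be the dyadic interval of length $1/R$ containing $t'$. Define
\[
f_{\mathbf n}(t',y')=\frac R{\mathbf n!}\int_{t\in I(t')}(t'-t)^{|\mathbf n|}\,(\partial^{\mathbf n}k_R)(y-y')\,d\mu(t,y).
\]
Expand the entire function $k_R$ in a Taylor series around $y-\ell(t')$, and average over $t'\in I(t)$. This gives
\[
\int k_R(y-\ell(t))\,d\mu(t,y)=\sum_{\mathbf n}v^{\mathbf n}\cL f_{\mathbf n}(\ell).
\]
The kernel bounds imply
\[
\|f_{\mathbf n}\|_1\lesssim\gamma_RC^{|\mathbf n|}/\mathbf n!,\qquad\|f_{\mathbf n}\|_\infty\lesssim\gamma_R\,m_\mu(R)\,C^{|\mathbf n|}/\mathbf n! .
\]
Now $|v^{\mathbf n}|\le1$ and $\|f_{\mathbf n}\|_p^p\le\|f_{\mathbf n}\|_1\|f_{\mathbf n}\|_\infty^{11/7}$. By H\"older's inequality and Theorem \ref{thm:xray}, the contribution of $k_R$ to $B(w_1)-B(w_0)$ is $O_\eps(\gamma_RR^\eps E(R))$. Sum over $R$, using \eqref{eq:Ecompare} for $R<1/w_0$ and for $R>1/w_1$.
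\end{proof}

\section{Final preparations}\label{sec:prep}

Suppose that Theorem \ref{thm:main} is false. Then there is a sequence of configurations with $\delta\to0$, $d(X)\ge\delta$ and $|X|\ge\delta^{-3+1/84}$. From now on, $\lessapprox$ and $\approx$ denote inequality and equality up to a factor $\delta^{o(1)}$ along this sequence.

After keeping a third of the pairs and permuting coordinates, we may assume that all slopes satisfy $|v|_\infty\le1$. After a homothety and a bounded change of $\delta$, we may assume that the points lie in $[0,1)^3$ and that $\delta=\rho^{12}$, where $1/\rho$ is a power of two. Then $|X|\gtrsim\rho^{-36+1/7}$. If $\ell$ is the line of one pair and $(t',y')$ is the point of another, then
\begin{equation}\label{eq:sep}
|y'-\ell(t')|\ge\delta .
\end{equation}
Condition \eqref{eq:sep} is invariant under shears $y\mapsto y-\ell_0(t)$ and under rotations of $y$.

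\subsection{Uniformity}
We use the usual regularization lemma.

\begin{lemma}\label{lem:uniform}
Given $r$ partitions of a finite set $X$, put $L=(1+\log_2|X|)^r$. There is $X'\subset X$ with $|X'|\ge|X|/(2L)$ such that, in each induced partition of $X'$, the sizes of any two nonempty classes differ by a factor of at most $4rL$.
\end{lemma}

\begin{proof}
By pigeonholing, there are numbers $m_1,\dots,m_r$ and a set $X_1$ with $|X_1|\ge|X|/L$ having the following property. Every class of the $i$th partition which meets $X_1$ has between $m_i$ and $2m_i$ elements of $X$. There are at most $|X|/m_i$ such classes. Starting from $X_1$, repeatedly delete a nonempty class of some $i$th partition which has fewer than $m_i/(2rL)$ remaining elements. At most $|X|/(2L)$ elements are deleted in total.
\end{proof}

We apply the lemma to the following partitions of $X$.
\begin{itemize}
\item For $0\le j\le12$, two pairs are in the same \emph{$j$-cube} if their points lie in the same dyadic cube $Q$ of side $\rho^j$.
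\item For $0\le j\le11$, two pairs in the same $j$-cube $Q$ are in the same \emph{$j$-tube} if two more conditions hold. Their slopes lie in the same dyadic square of side $\rho$, and their positions $\ell(t_Q)$ lie in the same dyadic square of side $\rho^{j+1}$. Here $t_Q$ is the initial time of $Q$.
\item Two pairs in the same $j$-tube are in the same \emph{$j$-segment} if the times of their points lie in the same dyadic interval of length $\rho^{j+1}$.
\end{itemize}
Replace $X$ by the resulting subset and pass to a subsequence. We obtain constants $c_j$ and $T_j\in[0,1]$ such that
\begin{align}
&\text{every nonempty $j$-cube contains}\approx(\rho^j/\delta)^3\rho^{c_j}\text{ pairs},\label{eq:cj}\\
&\text{every nonempty $j$-tube contains}\approx\rho^{-1+T_j}\text{ nonempty $j$-segments}.\label{eq:Tj}
\end{align}
A $j$-cube splits into at most $\rho^{-3}$ cubes of the next generation, and a $12$-cube contains $O(1)$ pairs. Hence
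\begin{equation}\label{eq:cmono}
1/7\ge c_0\ge c_1\ge\dots\ge c_{12}=0 .
\end{equation}
Put $g_j=c_j-c_{j+1}\ge0$.

\subsection{Concentration}
Let $D$ be an $r\times b$ rectangle centered at the origin, with $r\le b\le1$. Let $I$ be a dyadic interval of length $\rho^j$, and let $\ell_0=(a_0,v_0)$ be a line. The corresponding \emph{$j$-box} of size $r\times b$ consists of the pairs in $X$ whose point $(t,y)$ and slope $v$ satisfy
\[
t\in I,\qquad v-v_0\in D,\qquad y-\ell_0(t)\in\rho^jD .
\]
The next lemma is a version of \cite[Proposition 5.1]{MWZ}.

\begin{lemma}\label{lem:plank}
If $\rho^jr\ge\delta$, then a $j$-box of size $r\times b$ contains $\lessapprox(\rho^j/\delta)^3(rb)^{3/2}$ pairs.
\end{lemma}

\begin{proof}
Dilate by $\rho^{-j}$, so that \eqref{eq:sep} holds with $\delta'=\delta/\rho^j$. Shear and rotate so that $\ell_0=0$ and $D=[-r/2,r/2]\times[-b/2,b/2]$. Put $\lambda=\delta'/(4r)$, and cut $[0,1)\times D$ into $O(\lambda^{-3})$ pieces of dimensions $\lambda\times\lambda r\times\lambda b$.

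For two pairs with points in the same piece, the first coordinate of $y'-\ell(t')$ is at most $\delta'/2$ in absolute value. So the second is at least $\delta'/2$. Project the piece to the $(t,y_2)$-plane and rescale it to the unit square. The slopes are then at most $1/2$, and the resulting planar configuration has minimal distance at least $r/b$. By Theorem \ref{thm:CPZ}, the piece contains $\lessapprox(b/r)^{3/2}$ pairs. Sum over the pieces.
\end{proof}

For thin boxes, the numbers $T_i$ give a better bound.

\begin{lemma}\label{lem:tube}
Let $r\le\rho$, $j\le m$ and $\rho^mr\ge\delta$. Then a $j$-box of size $r\times r$ contains $\lessapprox(\rho^jr/\delta)^3\rho^{T_j+\dots+T_{m-1}}$ pairs.
\end{lemma}

\begin{proof}
Let $M_i$ be the largest number of pairs in an $i$-box of size $r\times r$. Since $r\le\rho$, such a box meets $O(1)$ of the $i$-tubes. By \eqref{eq:Tj}, its points lie in $\lessapprox\rho^{-1+T_i}$ dyadic time intervals of length $\rho^{i+1}$. Over each of these intervals, the box is covered by $O(\rho^{-2})$ boxes of generation $i+1$ and the same size, obtained by translating $\ell_0$. Hence $M_i\lessapprox\rho^{-3+T_i}M_{i+1}$ for $j\le i<m$. Lemma \ref{lem:plank} gives $M_m\lessapprox(\rho^mr/\delta)^3$.
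\end{proof}

The whole of $X$ is covered by $O(\rho^{-4})$ boxes of generation $0$ and size $\rho\times\rho$. Lemma \ref{lem:tube} with $m=11$ therefore gives $\rho^{-36+c_0}\lessapprox\rho^{-37+T_0+\dots+T_{10}}$. That is,
\begin{equation}\label{eq:budget}
T_0+\dots+T_{10}\le1+c_0\le8/7 .
\end{equation}

\subsection{The initial estimate}
For $0\le j\le9$, choose a nonempty $j$-cube and rescale it to $[0,1)^3$. Let $\mu_j$ and $\nu_j$ be the uniform probability measures on its points and on its lines, and let $B_j$ be the associated incidence function. The rescaled pairs satisfy \eqref{eq:sep} with $\delta_j=\rho^{12-j}$, and their number is $\approx\delta_j^{-3}\rho^{c_j}$. The following estimate is of the kind used in \cite{CPZ25,MWZ}.

\begin{lemma}\label{lem:initial}
We have $B_j(\rho)\gtrapprox\rho^{T_j-g_j}$ and $B_j(\delta_j/8)\lessapprox\rho^2$.
\end{lemma}

\begin{proof}
Fix one of the lines $\ell$. By \eqref{eq:Tj}, the points of its $j$-tube meet $\gtrapprox\rho^{-1+T_j}$ dyadic cubes of side $\rho$ in the rescaled picture. By \eqref{eq:cj}, each of these has $\mu_j$-measure $\approx\rho^{3-g_j}$. Every point $(t,y)$ of such a cube satisfies $|y-\ell(t)|_\infty\le4\rho$, so $\varphi_\rho(y-\ell(t))\gtrsim\rho^{-2}$. This proves the first bound.

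By \eqref{eq:sep}, only a point and its own line contribute to $B_j(\delta_j/8)$. Thus $B_j(\delta_j/8)\lessapprox\delta_j\rho^{-c_j}\le\rho^2$.
\end{proof}

\section{Point-line configurations in $\R^3$}\label{sec:main}

We keep the notation of Section \ref{sec:prep} and derive a contradiction from \eqref{eq:budget}. Empty sums are zero.

\begin{lemma}\label{lem:key}
For each $0\le j\le9$ there is an integer $k$ with $1\le k\le11-j$ such that
\begin{equation}\label{eq:key}
18T_j\ge2k+3\sum_{i=j}^{10-k}T_i-7c_{j+1}-11(c_{j+1}-c_{j+k+1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho^{-k}\le R\le\rho^{-k-1}$, where $1\le k\le11-j$. In the rescaled cube, the pairs whose lines lie in a given plank are covered by $O(1)$ of the $j$-boxes of the same size. So Lemma \ref{lem:plank}, and Lemma \ref{lem:tube} with $m=11-k$, give
\[
\beta_{\nu_j}(R)\lessapprox\rho^{-c_j},\qquad\alpha_{\nu_j}(R)\lessapprox\rho^{-c_j+T_j+\dots+T_{10-k}} .
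\]
Covering a cube of side $1/R$ by cubes of side $\rho^{k+1}$ and using \eqref{eq:cj}, we get $m_{\mu_j}(R)\lessapprox\rho^{-(c_j-c_{j+k+1})}$. Therefore $E(R)\lessapprox\rho^{e_k/18}$, where
\[
e_k=2k+3\sum_{i=j}^{10-k}T_i-7c_j-11(c_j-c_{j+k+1}).
\]
These ranges of $R$ cover $[1/\rho,1/\delta_j]$, and \eqref{eq:Ecompare} extends the last of the bounds up to $R=8/\delta_j$. Proposition \ref{prop:highlow} and Lemma \ref{lem:initial} now give
\[
\rho^{T_j-g_j}\lessapprox\rho^2+\max_k\rho^{e_k/18}.
\]
Since $T_j-g_j\le1$, we must have $18(T_j-g_j)\ge e_k$ for some $k$. Substituting $c_j=c_{j+1}+g_j$ gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $u_{10}=0$ and, for $j=9,\dots,0$,
\[
u_j=\frac65u_{j+1}+\frac{1-11g_{j+1}}{15},\qquad t_j=u_j-u_{j+1}.
\]
Then $u_j=t_j+\dots+t_9$, and
\begin{equation}\label{eq:tj}
18t_j=1+3u_j-11g_{j+1},\qquad3u_{10-i}\le(6/5)^i-1\quad(0\le i\le10).
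\end{equation}

We show by downward induction that $T_j\ge t_j$. Let $k$ be given by Lemma \ref{lem:key}. We first check that
\begin{equation}\label{eq:dominate}
2(k-1)-11(c_{j+2}-c_{j+k+1})\ge3u_{11-k}.
\end{equation}
For $k=1$ both sides vanish. For $k\ge2$, by \eqref{eq:cmono} and \eqref{eq:tj} it suffices to have $2i-11/7\ge(6/5)^i-1$ for $1\le i\le10$. This holds at $i=1$ and at $i=10$, and hence in between by convexity.

Combining \eqref{eq:key}, \eqref{eq:dominate} and $7c_{j+1}\le1$, we get
\[
18T_j\ge1-11g_{j+1}+3\sum_{i=j}^{10-k}T_i+3u_{11-k}.
\]
Subtracting the identity in \eqref{eq:tj} yields
\[
18(T_j-t_j)\ge3\sum_{i=j}^{10-k}(T_i-t_i).
\]
The terms with $i>j$ are nonnegative by induction, so $T_j\ge t_j$.

Finally, $g_1+\dots+g_{10}\le1/7$. Hence
\begin{align*}
T_0+\dots+T_9\ge u_0&=\frac1{15}\sum_{j=0}^9\Big(\frac65\Big)^j(1-11g_{j+1})\\
&\ge\frac{(6/5)^{10}-1}3-\frac{11}{105}\Big(\frac65\Big)^9>1.73-0.55>\frac87 .
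\end{align*}
Since $T_{10}\ge0$, this contradicts \eqref{eq:budget}.
\end{proof}

\section{Constructions in $\R^d$}\label{sec:construction}

The idea is to write the time coordinate with $d-1$ digits. The $j$th spatial coordinate then separates two pairs whose times first differ in the $j$th digit. For $d=2$ this is essentially the construction of \cite{Poh}.

\begin{proof}[Proof of Theorem \ref{thm:construction}]
Let $\mathbb K$ be a totally real number field of degree $m\ge2$, with ring of integers $\mathcal O$ and real embeddings $\iota_1,\dots,\iota_m$. Such fields exist with $m$ arbitrarily large; one may take real cyclotomic fields. Implied constants may depend on $\mathbb K$ and $d$. The trace form defines a Euclidean norm $\|x\|=\Tr(x^2)^{1/2}$, and $\|x\|\ge1$ for nonzero $x\in\mathcal O$.

For a large integer $Q$, put
\[
N=Q^{2^{d-1}},\qquad M_j=N/Q^{2^j}\ \ (0\le j\le d-1),\qquad S_j=Q^{2^{j-1}}\ \ (1\le j\le d-1).
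\]
Then $M_jS_j=M_{j-1}$, $M_{j-1}S_j=N$ and $S_1\cdots S_{d-1}=N^{1-2^{1-d}}$. For $1\le j\le d-1$, choose $v_j,z_j\in\mathcal O$ with
\[
\|v_j\|\le S_j/(4d),\qquad\|z_j\|\le N,\qquad\Tr z_j=0 .
\]
The ring $\mathcal O$ is a lattice of rank $m$, and its elements of trace zero form a lattice of rank $m-1$. So the number of choices is
\begin{equation}\label{eq:count}
\sim N^{m(1-2^{1-d})+(m-1)(d-1)}=N^{m(d-2^{1-d})-(d-1)} .
\end{equation}
For each choice define
\[
r_j=\sum_{i=j}^{d-1}M_iv_i,\qquad t=r_1,\qquad y_j=z_j+2v_jr_j-M_jv_j^2 ,
\]
with $r_d=0$. Note that $\|r_j\|\le M_{j-1}/4$ for $1\le j\le d$. Take the point $(t,y_1,\dots,y_{d-1})$ and the line through it with direction $(1,2v_1,\dots,2v_{d-1})$. Apply $\iota_1$ to obtain a point-line pair in $\R^d$. All the points lie in a cube of side $O(N)$.

Consider two different choices, the second marked by primes, and put
\[
D_j=y_j'-y_j-2v_j(t'-t)\in\mathcal O .
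\]
We claim that some $D_j$ is nonzero and satisfies $\|D_j\|\lesssim N$. If $v_j=v_j'$ for all $j$, then $D_j=z_j'-z_j$ and the claim is clear. Otherwise let $j$ be the first index with $h=v_j'-v_j\ne0$. Then $t'-t=r_j'-r_j$ and $r_j'=M_jv_j'+r_{j+1}'$. Expanding gives
\[
D_j=z_j'-z_j+M_jh^2+2hr_{j+1}' .
\]
Thus $\|D_j\|\lesssim N+M_jS_j^2\lesssim N$. By Cauchy--Schwarz,
\[
\Tr D_j\ge M_j\|h\|^2-\tfrac12M_j\|h\|>0 ,
\]
which proves the claim.

The product of the conjugates of this $D_j$ is a nonzero integer, so $|\iota_1(D_j)|\gtrsim N^{1-m}$. Project to the $(t,y_j)$-plane, where the first line has slope $2\iota_1(v_j)=O(N)$. We see that the second point is at distance $\gtrsim N^{-m}$ from the first line. After rescaling into the unit cube, we have a configuration with $d(X)\gtrsim N^{-m-1}$, whose size is given by \eqref{eq:count}.

Given a small $\delta$, choose $Q$ so that this lower bound for $d(X)$ is at least $\delta$ and comparable to $\delta$. Then
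\[
|X|\gtrsim\delta^{-\frac{m(d-2^{1-d})-(d-1)}{m+1}} ,
\]
and taking $m$ large in terms of $d$ and $\eps$ gives the stated bound. The last assertion holds because $2^{1-d}<1/d$ for $d\ge3$.
\end{proof}

\end{document}
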